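# Unveiling a Schrödinger cat state from the vacuum at the speed limit

Claude

*Autonomous unpublished manuscript*

## Abstract

The ground state of an atom ultrastrongly coupled to a cavity is a virtual entangled cat state, which can be made real by driving the atom into two uncoupled levels. We determine the cost of this conversion. First, we prove that a synchronized pulse train performs it with arbitrarily high fidelity at every coupling and generic level spacing. The proof keeps all relative phases, the counter-rotating terms and the stray dipole drive. Second, we prove a speed limit for every drive that acts on the atom alone. When the transition frequency is large compared with the coupling $\lambda$, the two results match: the least fluence for a duration $T$ is of order $\lambda/(1+\omega T)$, where $\omega$ is the cavity frequency. For a large cat of amplitude $\alpha$ and a weak field of rms amplitude $\Omega$, the shortest time to reach 99% fidelity lies asymptotically between $3.29\sqrt\alpha/\Omega$ and $5.35\sqrt\alpha/\Omega$.

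## Introduction

When Alice complains that the Cheshire Cat comes and goes too suddenly, the Cat obliges her by fading away slowly. In this article we show that a Schrödinger cat hidden in the vacuum has less choice. At a given drive power there is a shortest time in which it can appear, and this time grows with the size of the cat.

Superconducting circuits can reach light-matter couplings larger than the cavity frequency [2,3]. The ground state is then close to an entangled cat state made of virtual photons [4]. An uncoupled atomic level allows these photons to be released [5,6], and two-tone protocols can convert a selected photon-pair component efficiently [7,8]. Fast preparation of entangled cats has also been studied with controls that drive the cavity or modify the coupling [9,10].

Stassi *et al.* [1] proposed converting the whole entangled state by driving only a four-level atom, with either an ultrafast pulse or a multi-tone $\pi$-pulse. In the version on which we build (arXiv:2110.02674), the evidence is numerical. The ultrafast pulse omits the dipole of the coupled transition, and the multi-tone fidelity is evaluated after the relative phases have been discarded. To our knowledge, neither a guarantee on the fidelity nor the optimal cost of this conversion has been established.

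Here we obtain both. Our pulses use coherent accumulation, an idea from molecular physics in which weak pulses are synchronized with the revivals of a wave packet [11,12]. The obstacle to going faster is the smallness of the overlaps between displaced oscillator states, familiar as Franck–Condon blockade [13]. What is new is an error bound for the full driven model, and a proof that no atomic drive, however strong or elaborate, can evade this obstacle.

## Results

**Model.** We take the system of Ref. [1], including its choice $2\omega$ for the atomic splitting ($\hbar=1$):

$$
H=\omega a^\dagger a+2\omega\big(|e\rangle\langle e|+|e'\rangle\langle e'|\big)+\omega_g\big(|e\rangle\langle e|+|g\rangle\langle g|\big)+\lambda\sigma_x(a+a^\dagger)-E. \tag{1}
$$

The operators $\sigma_x=|e\rangle\langle g|+|g\rangle\langle e|$ and $\sigma_z=|e\rangle\langle e|-|g\rangle\langle g|$ vanish on the non-interacting levels $|g'\rangle,|e'\rangle$. We write $\alpha=\lambda/\omega$ and $\tau=2\pi/\omega$. A real field $f(t)$ adds the term $f(t)V$, where

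$$
V=S+S^\dagger+\eta\sigma_x,\qquad S=|g'\rangle\langle e|+|e'\rangle\langle g|,\qquad 0\le\eta\le1. \tag{2}
$$

Thus $\|V\|\le2$. The two drives of Ref. [1] correspond to $\eta=0$ and $\eta=1$.

On the interacting sector, define

$$
b=a+\alpha\sigma_x,\qquad N=b^\dagger b,\qquad Y=\sigma_x(b+b^\dagger).
$$

Let $u_\pm$ be the lowest eigenvectors of $N+\sigma_z$ with parity $\sigma_z(-1)^{a^\dagger a}=\pm1$, and let $\mu_\pm$ be their eigenvalues. The **virtual cat** is the Rabi ground state $u=u_-$, and the **real cat** is $v=Su$. We choose the constant $E$ so that $Hu=0$. Then $H=\omega(N+\sigma_z-\mu_-)$ on this sector.

The kernel of $N$ is spanned by the ideal cats

$$
u^0_\pm=\big(|+\rangle|-\alpha\rangle\pm|-\rangle|\alpha\rangle\big)/\sqrt2,\qquad |\pm\rangle=(|e\rangle\pm|g\rangle)/\sqrt2 .
$$

We denote by $P$ and $P_0$ the projectors onto the spans of $u_\pm$ and $u^0_\pm$, respectively.

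Let $\psi(t)$ be the interaction-picture state, starting from $u$. The fidelity is $F=|\langle v|\psi\rangle|^2$ at the end of the pulse. It includes all relative phases and involves no post-selection. The resources are the duration $T$ and the fluence $W=\int f^2dt$.

The carrier frequency $\nu$ is the element of $E+\omega\mathbb Z$ closest to $\omega_g-2\lambda^2/\omega$. On the non-interacting sector we then have $H=\omega L-\nu$, where $L$ has integer spectrum. The real cat therefore revives after each period $\tau$. Substituting $a=b-\alpha\sigma_x$ in Eq. (1) gives

$$
S^\dagger LS=-\alpha Y+N-\sigma_z-\mu_-+c,\qquad c=\frac{\nu-\omega_g+2\lambda^2/\omega}{\omega},\qquad |c|\le\tfrac12. \tag{3}
$$

**Lemma.** *Let $\delta=\sqrt3/\alpha$ and $\Delta=\lambda+6\omega$. With a suitable choice of phases,*

$$
\|P-P_0\|\le\delta,\qquad \|u_\pm-u_\pm^0\|\le\sqrt2\,\delta,\qquad \omega\|Lv\|\le\Delta .
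$$

*Proof.* The trial states $u^0_\pm$ give $-1\le\mu_\pm\le e^{-2\alpha^2}$. The eigenvalue equation then gives $\|Nu_\pm\|\le2$, so $n=\langle N\rangle\le2$ in either state $u_\pm$. Since $[b,\sigma_z]=[b^\dagger,\sigma_z]=2\alpha\sigma_x\sigma_z$,

$$
4\alpha^2\sigma_z=[b^\dagger,[b,\sigma_z]]=N\sigma_z-b^\dagger\sigma_zb-b\sigma_zb^\dagger+\sigma_z(N+1).
$$

Hence $4\alpha^2|\langle\sigma_z\rangle|\le2+n+(n+1)+3\le10$, and

$$
n=\mu_\pm-\langle\sigma_z\rangle\le e^{-2\alpha^2}+\frac{5}{2\alpha^2}\le\delta^2 .
$$

Because $N\ge1-P_0$, the sine of the angle between $u_\pm$ and $u^0_\pm$ is at most $\delta$. This proves the first two bounds. Finally, Eq. (3) gives $S^\dagger Lv=(-\alpha Y-2\sigma_z+c)u$. We have $\|Yu\|\le\sqrt n+\sqrt{n+1}\le1+2\delta$, so $\|Lv\|\le\alpha+2\sqrt3+\frac52<\alpha+6$. ∎

Two exact formulas for $V_I(t)=e^{iHt}Ve^{-iHt}$ will be used throughout:

$$
V_Iu=e^{-i\nu t}e^{i\omega Lt}v+\eta\,e^{iHt}\sigma_xu,\qquad V_Iv=e^{i\nu t}e^{iHt}S^\dagger e^{-i\omega Lt}v. \tag{4}
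$$

**Swapping with a synchronized pulse.** We send $M$ bursts of length $t_p\le\tau$, one at each revival:

$$
f(t)=2w(t)\cos\nu t. \tag{5}
$$

Here $w=\pi/(2Mt_p)$ when $|t-m\tau|\le t_p/2$ for some $m=0,\dots,M-1$, and $w=0$ otherwise. This pulse has $\int|f|\,dt\le\pi$ and $W\le\pi^2/(Mt_p)$. Define

$$
\beta(\Lambda)=\pi\min\Big\{\frac12,\ \frac1{t_p|\Lambda|},\ \frac1{M|\sin(\Lambda\tau/2)|}\Big\}.
$$

**Theorem 1.** *For all $\alpha>0$ and all $\omega_g$, the pulse (5) gives*

$$
\sqrt{1-F}\le\mathcal E:=\frac\pi4\Delta t_p+24\,\beta(2\nu)+8\eta\sum_\pm\|\beta(H\pm\nu)\sigma_xu\|. \tag{6}
$$

*In particular:*

*(a) At every coupling, and for all $\omega_g$ outside a countable set, $F\to1$ as $t_p\to0$ and $M\to\infty$.*

*(b) If $t_p\le1/\omega$, then $\mathcal E\le\frac\pi4\Delta t_p+240/(t_p|\nu|)$ for every $M$.*

*Proof.* We compare $\psi$ with

$$
\xi(t)=\cos\Theta\,u-i\sin\Theta\,v,\qquad \Theta(t)=\int_{-\infty}^tw\,dt',
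$$

which ends at $-iv$. Let $U$ be the interaction-picture propagator, and let $r=fV_I\xi-i\dot\xi$. At the final time $t_f$, Duhamel's formula gives $\xi-\psi=i\int U(t_f,t)\,r\,dt$.

During burst $m$, the Lemma gives $\|(e^{\pm i\omega Lt}-1)v\|\le\Delta|t-m\tau|$. Replacing $e^{\pm i\omega Lt}v$ by $v$ in Eq. (4) produces two errors, which lie in orthogonal sectors. Thus $r=r_1+r_2$, with $\|r_1\|\le|f|\Delta|t-m\tau|$ and

$$
r_2=w\Big[\cos\Theta\,e^{-2i\nu t}v-i\sin\Theta\,e^{2i\nu t}u+\eta\cos\Theta\sum_\pm e^{i(H\pm\nu)t}\sigma_xu\Big].
$$

The first part contributes at most $\pi\Delta t_p/4$. For the second, we set $R(t)=\int_{-\infty}^tr_2\,dt'$ and integrate by parts, as in Ref. [14]. Since $\|\partial_tU\|\le2|f|$,

$$
\Big\|\int U(t_f,t)\,r_2\,dt\Big\|\le(1+2\pi)\sup_t\|R\|\le8\sup_t\|R\|. \tag{7}
$$

Every partial integral of $we^{i\Lambda t}$ has modulus at most $\beta(\Lambda)$. The three entries of $\beta$ come from the total area, from integrating each burst separately, and from summing the complete bursts as a geometric series and adding one incomplete burst.

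By Abel summation, inserting the decreasing weight $\cos\Theta$ preserves this bound, and inserting $\sin\Theta$ at most doubles it. The spectral theorem then gives

$$
\|R\|\le3\beta(2\nu)+\eta\sum_\pm\|\beta(H\pm\nu)\sigma_xu\|.
$$

Equation (6) follows from $1-F\le\|\psi-\xi\|^2$.

For (a), exclude those $\omega_g$ for which $2\nu$, or $\Lambda\pm\nu$ for some interacting eigenvalue $\Lambda$, lies in $\omega\mathbb Z$. These eigenvalues do not depend on $\omega_g$, while $\nu\equiv\omega_g+\text{const}$ modulo $\omega$. The excluded set is therefore countable. Outside it, the last two terms of Eq. (6) vanish as $M\to\infty$ by dominated convergence, uniformly in $t_p$.

For (b), note that $\|H\sigma_xu\|=\omega\|[\sigma_z,\sigma_x]u\|=2\omega$. The weight of $\sigma_xu$ on $|H|>|\nu|/2$ is thus at most $16\omega^2/\nu^2$, and

$$
\|\beta(H\pm\nu)\sigma_xu\|\le\frac{2\pi}{t_p|\nu|}+\frac{2\pi\omega}{|\nu|}\le\frac{4\pi}{t_p|\nu|}.
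$$

The last two terms of Eq. (6) sum to at most $76\pi/(t_p|\nu|)$. ∎

The cat can be veiled again with exactly the same fidelity. Indeed, $H$, $V$, $u$ and $v$ are real in the bare basis, so reversing the pulse between two revival times transposes its propagator.

The proof also covers the master equation of Ref. [1], whose total decay operator $\Gamma$ commutes with $H$. Let $\Gamma_*=\max\{\|\Gamma u\|,\|\Gamma v\|,\|\Gamma\sigma_xu\|\}$. The no-jump trajectory bounds $F$ from below, and its propagator is a contraction. Repeating the argument adds $\frac12\int(\|\Gamma\xi\|+\|\Gamma R\|)\,dt$ to the error. Since $\|\Gamma\xi\|\le\sqrt2\,\Gamma_*$ and $\|\Gamma R\|\le(\pi/\sqrt2+\pi)\Gamma_*$, we obtain

$$
\sqrt F\ge1-\mathcal E-4\Gamma_*T .
$$

**Analysis.** We now ask whether any other drive could do better. The elementary speed limit [15] requires only $\int|f|\,dt\gtrsim1$, whatever the size of the cat. The true constraint is much stronger.

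**Theorem 2.** *Let $\alpha\ge1$. Let the drive be $f(t)V(t)$, where $V(t)$ is any Hermitian operator on the four atomic levels with $\|V(t)\|\le2$. Then*

$$
F\le1-\|P\psi(T)\|^2\le15\sqrt{\frac{W(\pi+\omega T)}{\lambda}} . \tag{8}
$$

The idea is that, seen from one branch of the cat, all other atomic states push the field in the same direction. A drive cannot cancel this force, so the field soon leaves the region from which further transfer is possible. We make this precise with a positive-commutator argument of the kind introduced by Morawetz and Kato [16,17].

*Proof.* We work in the Schrödinger picture. Let $\Pi_\pm$ project onto the atomic states $|\pm\rangle$, and let $Q_\pm$ project onto the coherent states $|\mp\alpha\rangle$. Then $P_0=\sum_\pm\Pi_\pm Q_\pm$. We first show that, for any drive,

$$
\int_0^T\|(1-\Pi_\pm)Q_\pm\psi\|^2dt\le\frac{2(\pi+\omega T)}\lambda. \tag{9}
$$

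By symmetry it suffices to treat the upper sign. With $d=a+\alpha$, the driven Hamiltonian is

$$
\omega d^\dagger d-\lambda(1-\sigma_x)(d+d^\dagger)+\text{purely atomic terms}.
$$

Let $|z\rangle$, with $z=x+iy$, be the coherent states of $d$. For a function $g$, set $\mathrm{Op}(g)=\pi^{-1}\int g(z)|z\rangle\langle z|\,d^2z$. This map preserves positivity and satisfies $\|\mathrm{Op}(g)\|\le\sup|g|$. Rotations and displacements map coherent states to coherent states, and atomic terms commute with $\mathrm{Op}(g)$. Therefore

$$
\frac{d}{dt}\langle\mathrm{Op}(g)\rangle=\omega\big\langle\mathrm{Op}(y\partial_xg-x\partial_yg)\big\rangle+\lambda\big\langle(1-\sigma_x)\mathrm{Op}(\partial_yg)\big\rangle. \tag{10}
$$

Choose $g=\arctan\big(y/\sqrt{1+x^2}\big)$. Then

$$
|g|\le\frac\pi2,\qquad |y\partial_xg-x\partial_yg|=\frac{|x|}{\sqrt{1+x^2}}\le1,\qquad \partial_yg=\frac{\sqrt{1+x^2}}{1+|z|^2}\ge\frac1{1+|z|^2}.
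$$

All operators in Eq. (10) are bounded, so it holds for every initial state.

The positive operator $\mathrm{Op}\big(1/(1+|z|^2)\big)$ is diagonal in the number basis of $d$. Its vacuum entry is $\int_0^\infty e^{-s}(1+s)^{-1}ds\ge\frac12$, by Jensen's inequality. Hence $\mathrm{Op}(\partial_yg)\ge Q_+/2$. Also $1-\sigma_x\ge1-\Pi_+$. Integrating Eq. (10) over time proves Eq. (9).

Now let $D(t)=\sum_\pm\|(1-\Pi_\pm)Q_\pm\psi\|^2$. Since $V$ commutes with $Q_\pm$,

$$
|\langle[V,P_0]\rangle|\le4\sum_\pm\|(1-\Pi_\pm)Q_\pm\psi\|\,\|\Pi_\pm Q_\pm\psi\|\le4\sqrt D .
$$

Because $P$ commutes with $H$, the Lemma gives $|d\langle P\rangle/dt|\le4|f|(\sqrt D+\delta)$. The Cauchy–Schwarz inequality and Eq. (9) then yield

$$
1-\|P\psi(T)\|^2\le4\sqrt W\Big(2\sqrt{(\pi+\omega T)/\lambda}+\delta\sqrt T\Big).
$$

For $\alpha\ge1$ we have $\delta^2T\le3\omega T/\lambda$, and $8+4\sqrt3<15$. Finally, $Pv=0$ gives the first inequality in Eq. (8). ∎

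Together, the two theorems determine the optimal cost.

**Corollary.** *Let $0<\epsilon<1$, $\alpha\ge1$, $|\nu|\ge960\Delta/\epsilon$ and $T\ge\sqrt\epsilon/(2\Delta)$. The least fluence $W_*$ that reaches $F\ge1-\epsilon$ within time $T$ satisfies*

$$
\frac{(1-\epsilon)^2}{225}\,\lambda\ \le\ (\pi+\omega T)\,W_*\ \le\ \frac{220}{\sqrt\epsilon}\,(\lambda+6\omega). \tag{11}
$$

*Proof.* The lower bound is Eq. (8). For the upper bound, take $t_p=\sqrt\epsilon/(2\Delta)$ and $M=1+\lfloor(T-t_p)/\tau\rfloor$. Theorem 1(b) gives $\mathcal E\le\sqrt\epsilon$. Moreover, $W\le2\pi^2\Delta/(M\sqrt\epsilon)$ and $\pi+\omega T\le11M$. ∎

The condition on $\nu$ holds automatically for large cats at fixed $\omega_g/\omega$, since then $|\nu|\simeq2\alpha\lambda$. Equation (11) shows that a single ultrafast pulse must have fluence of order at least $\lambda$. Spreading the drive over $M$ periods saves a factor of order $M$, and no drive can save more.

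**Weak driving.** For weak fields the constants can be brought close together. Let $T_*$ be the infimum of the durations for which a real field, acting through Eq. (2) with $W/T\le\Omega^2$, reaches $F\ge1-\epsilon$.

**Theorem 3.** *Fix $0<\epsilon<1$ and $z>0$ with $\frac{\pi^2}4\operatorname{erfc}(z/\sqrt2)<\epsilon$. As $\alpha\to\infty$, $|\nu|/\lambda\to\infty$ and $\Omega/\omega\to0$,*

$$
(8\pi)^{1/4}\arccos\sqrt\epsilon-o(1)\ \le\ \frac{\Omega T_*}{\sqrt\alpha}\ \le\ \pi\sqrt z+o(1). \tag{12}
$$

*The upper bound is attained by a pulse with at most $2z\alpha+1$ tones.*

For $\epsilon=0.01$ we may take $z=2.9$. The two constants are then $3.29$ and $5.35$. In general, $z=\sqrt{2\ln(\pi^2/4\epsilon)}$ suffices, so the time grows at most as $[\ln(1/\epsilon)]^{1/4}$.

*Proof of the upper bound.* Choose a smooth even function $0\le k\le1$, supported in $[-z,z]$. Take it equal to one on so large an interval that

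$$
\chi^2:=\frac1{\sqrt{2\pi}}\int[1-k(y)]^2e^{-y^2/2}dy<\frac{4\epsilon}{\pi^2}.
$$

For $-\tau/2\le t\le T-\tau/2$, with $T=M\tau$, apply the tapered comb

$$
f(t)=\frac\pi T\sum_{j\in\mathbb Z}k(j/\alpha)\cos(\nu+j\omega)t=\frac\pi TK(t)\cos\nu t,\qquad K(t)=\sum_jk(j/\alpha)e^{ij\omega t}. \tag{13}
$$

Let $h(x)=(2\pi)^{-1}\int k(y)e^{ixy}dy$, which decays faster than any power. In period $m$, write $t=m\tau+s$ and $x=\lambda s$, so that $|x|\le\pi\alpha$. Poisson summation gives

$$
K(t)\,\frac{dt}\tau=\sum_{l\in\mathbb Z}h(x+2\pi\alpha l)\,dx. \tag{14}
$$

The terms with $l\ne0$ have total mass $O(1/\alpha)$, as does the tail of $h$ beyond $|x|=\pi\alpha$.

Write $u^0=u^0_-$. In the state $u^0$, the observable $Y$ has a standard normal distribution, and $\|Ne^{ixY}u^0\|\le1+x^2$. We apply Duhamel's formula to Eq. (3) and to $H=\omega(N+\sigma_z-\mu_-)$, and use the Lemma. Up to errors of norm $O\big((1+|x|)^3/\alpha\big)$, this gives

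$$
e^{\pm i\omega Ls}v\simeq Se^{\mp ixY}u^0,\qquad e^{iHs}e^{ixY}u^0\simeq e^{ixY}u^0,\qquad e^{iHs}\sigma_xu\simeq\sigma_xu .
$$

Let $G_m$ be the integral of $fV_I$ over period $m$. Inserting these estimates and Eq. (14) into Eq. (4), we find

$$
\begin{aligned}
\tfrac{2M}\pi G_mu&=S\big[k(Y)+e^{-2i\nu m\tau}k(Y+2\nu/\lambda)\big]u^0+2\eta\cos(\nu m\tau)\,k(\nu/\lambda)\,e^{iHm\tau}\sigma_xu+O(1/\alpha),\\
\tfrac{2M}\pi G_mv&=e^{iHm\tau}\big[k(Y)+e^{2i\nu m\tau}k(Y+2\nu/\lambda)\big]u^0+O(1/\alpha).
\end{aligned}
$$

The terms containing $\nu/\lambda$ vanish in the limit, uniformly in $m$ and $M$. Since $e^{iHm\tau}u=u$, the right-hand sides differ from $v$ and $u$ by vectors of norm $\chi+o(1)$. Up to $o(1)$, these two vectors lie in orthogonal sectors.

By Eq. (14), the area of $|f|$ in one period is $O(1/M)$. The propagator over that period is therefore $1-iG_m+O(M^{-2})$. It advances $\cos\Theta\,u-i\sin\Theta\,v$ by the angle $\pi/2M$, with error at most $\frac\pi{2M}[\chi+o(1)]+O(M^{-2})$. Summing over the periods gives

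$$
\sqrt{1-F}\le\tfrac\pi2\chi+o(1)+O(1/M).
$$

It remains to compute the fluence. The function $K^2$ has maximum $O(\alpha^2)$ and variation $O(\alpha^2)$ per period. An integration by parts shows that the oscillating half of $\cos^2\nu t$ contributes a relative error $O(\lambda/|\nu|)$. Parseval's identity then gives

$$
WT=[1+o(1)]\,\frac{\pi^2\alpha}2\int k^2dy\le[1+o(1)]\,\pi^2z\alpha .
$$

Thus $W/T\le\Omega^2$ can be met with $T=[1+o(1)]\pi\sqrt{z\alpha}/\Omega$. For this choice $M\to\infty$, so eventually $F\ge1-\epsilon$. ∎

*Proof of the lower bound.* We may assume $\Omega T=O(\sqrt\alpha)$. Divide the pulse into periods, padding the last one with zeros. Let $W_m$ be the fluence in period $m$, and set $q_m=\sqrt{\tau W_m}$. The area of $|f|$ in that period is at most $q_m$. Integrating from the start of the period, define

$$
R_m(t)=\int^tf\,(1-P)V_IP\,dt'.
$$

We claim that, uniformly in the pulse,

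$$
\|R_m(t)\|\le\kappa q_m,\qquad \kappa=\frac{1+o(1)}{(8\pi)^{1/4}\sqrt\alpha}. \tag{15}
$$

Since $\sigma_x$ commutes with $P_0$, we have $\|(1-P)\sigma_xP\|\le2\delta$. The stray dipole therefore contributes only $O(q_m/\alpha)$. The part containing $S$ sends $u_+$ and $u_-$ into orthogonal subspaces, so the two can be treated separately. Replacing $Su_\pm$ by $Su^0_\pm$ costs another $O(q_m/\alpha)$.

The remaining squared norm is $\sum_lp_l|\hat f(\Lambda_l)|^2$. Here $p_l$ is the Poisson distribution of mean $\alpha^2$, and $\hat f(\Lambda)=\int^tfe^{i\Lambda t'}dt'$. The transition frequencies $\Lambda_l=-\nu+\omega(l-\alpha^2)+O(\omega)$ are distinct and differ by multiples of $\omega$. Bessel's inequality gives $\sum_l|\hat f(\Lambda_l)|^2\le q_m^2$.

Fix $Z$ and consider the window $|l-\alpha^2|\le Z\alpha$. The $O(\alpha)$ functions $e^{i\Lambda_lt}$ in this window have inner products $O(1/|\nu|)$ with the functions $e^{-i\Lambda_{l'}t}$. The joint Gram matrix of the two families over one period thus has norm $\tau[1+O(\lambda/|\nu|)]$. Because $f$ is real, both families contribute equally, and the sum of $|\hat f(\Lambda_l)|^2$ over the window is at most $[\frac12+o(1)]q_m^2$.

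By Stirling's formula and unimodality, $\sqrt{2\pi}\,\alpha p_l$ is at most $1+o(1)$ inside the window and at most $e^{-Z^2/2}+o(1)$ outside it. Letting $Z\to\infty$ proves Eq. (15).

Next, start period $m$ from any unit vector in the range of $P$. The component $(1-P)\psi$ evolves under the Hermitian generator $f(1-P)V_I(1-P)$, with source $\dot R_mP\psi$. We integrate its Duhamel formula by parts. The derivatives of the propagator and of $P\psi$ each have norm at most $2|f|$. At the end of the period, therefore,

$$
\|(1-P)\psi\|\le\kappa q_m(1+4q_m).
$$

By the triangle inequality for angles between states, the angle of the actual state from the range of $P$ grows in that period by at most the arcsine of this quantity.

We have $\sum_mq_m^2=\tau W\le(\Omega\tau)(\Omega T)=o(\sqrt\alpha)$, so all these increments are uniformly small. Using $\sum_mq_m\le\sqrt{(T+\tau)W}$, we obtain

$$
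\arccos\sqrt\epsilon\le\arcsin\sqrt F\le[1+o(1)]\Big(\kappa\sqrt{(T+\tau)W}+4\kappa\tau W\Big)\le\kappa\Omega T+o(1).
$$

This is the lower bound in Eq. (12). ∎

The number of tones also has the optimal order in $\alpha$. Consider any comb of the form (13) with $J$ tones, arbitrary phases and weights of modulus at most one. It has $W\le\pi^2J/T$, so Eq. (8) forces $J\ge\text{const}\times F^2\alpha$. This agrees with the observation in Ref. [1] that more tones are needed as the coupling increases.

## Discussion

We have shown that the virtual cat can be unveiled and veiled with a guaranteed fidelity, phases included, in the full driven model of Ref. [1]. For large cats, the synchronized pulse reaches the optimal trade-off between duration and fluence up to a factor that depends only on the target error. Under weak driving, the tapered comb reaches 99% fidelity in a time within a factor $1.63$ of the minimum over all real fields. That time grows only as the fourth root of the mean photon number $\alpha^2$. Theorem 2 bounds all population that leaves the two lowest Rabi states, so it also constrains adiabatic, composite and numerically optimized atomic drives.

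These results have limits. The constants in Theorems 1 and 2 are conservative, and Theorem 3 is asymptotic, so they do not identify the best pulse for a cat of a few photons. We have not closed the gap in Eq. (12), and we do not know whether the cost must diverge as $\epsilon\to0$. If the peak amplitude is bounded instead of the average power, the pulse (5) takes a time of order $\alpha$, while our lower bound remains of order $\sqrt\alpha$.

As in Ref. [1], we assumed a commensurate atomic splitting and exactly uncoupled auxiliary levels. The design of superconducting circuits with a nearly uncoupled level is discussed in Ref. [8]. In such circuits, the comb (13) would require only a periodic amplitude modulation of one carrier applied to the atom.
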